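\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}

\begin{document}

\title{Passive Self-Assembly Simulates Active Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that tiles which never change can reproduce the entire behavior of tiles which do. Our active model is two-handed Tile Automata, where adjacent tiles change state any number of times and assemblies of any size combine and break apart. Our passive model is two-dimensional tile self-assembly with positive and negative diagonal glues, in which Schweller and Sherman built fuel efficient Turing machines and suggested that active systems might be simulated as well. For each temperature we give one passive tile set, and one finite set of fuel assemblies, that simulate every Tile Automata system of that temperature. The simulation preserves geometry, nondeterminism and terminal assemblies. It uses constant fuel per tile and per state transition, and its garbage is small and inert. With one more fuel assembly the simulation becomes non-committal, which is known to be impossible for a universal passive tile set without detachment, and the fuel bound then holds in expectation. We also prove that the dependence on temperature is necessary, and that no fixed set of fuel and garbage assemblies is both non-committal and fuel efficient in the worst case.
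\end{abstract}

\section{Introduction}

A passive tile has a shape and some glues, and these never change. An active tile is a small machine: it senses a neighbor, updates its state, and thereby alters what it sticks to. Active tiles are much easier to program, while passive tiles are much closer to what can be made. It is therefore a basic question whether activity is a separate resource or can be built from passive parts.

Schweller and Sherman~\cite{SS} raised this question when they showed that passive tiles with negative glues can run a Turing machine on constant fuel per step. They proposed that such a machine might one day sit inside a larger component and make it act like an active tile. In this paper we carry out that proposal for Tile Automata~\cite{freezing}, the model introduced as a common framework for active tile self-assembly. We allow unboundedly many state changes, non-diagonal affinities, combination of two large assemblies, and breaking.

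Our main result, Theorem~\ref{thm:main}, gives for each $\tau$ a single passive tile set that is intrinsically universal for Tile Automata of temperature $\tau$. Each active tile is replaced by a square \emph{macrotile}, whose side length is polynomial in $\tau$ and the number of states. The macrotiles float in a solution of pre-built fuel pieces, which are the same for every simulated system and do not react with one another. Assemblies of macrotiles combine, change state and break just as the active assemblies do, and they stop using fuel when nothing is left to do. A run with $n$ active tiles and $t$ state transitions uses $O(n+t)$ fuel.

Having a computer inside each macrotile leaves three obstacles. First, a transition changes two tiles and up to seven bonds at once, whereas passive parts are exchanged one at a time. A half-updated macrotile must not permit a false combination or a false break. Second, a macrotile must notice its neighbors. Doing so through an attractive glue adds attraction, and such errors accumulate along a long boundary. Third, in the plane, any channel that carries information around a macrotile separates its interior from the parts that bind to its neighbors.

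For the second obstacle we use two bonds that cancel exactly, and place the repulsive one on a removable \emph{sensor}. A neighbor can push the sensor off, and that one event both reveals the neighbor and welds it in place. Welding occupied sides and blocking empty sides then overcomes the first obstacle. For the third, every exterior part is held by hundreds of weak bonds to the cells of a tape, so a tape head can pass underneath without disturbing it.

\subsection{Related Work}

Doty, Kari and Masson~\cite{DKM} used negative glues to compute in bounded space, and proved that some consumption of tiles is unavoidable. After the fuel efficient machines of~\cite{SS}, negative glues were used to replicate shapes~\cite{replicators} and to build shapes at constant scale~\cite{LSW}. Each of these papers solves one task. We take from~\cite{SS} the idea of a gadget that exchanges part of an assembly and is then pried off.

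The closest general result is due to Fochtman et al.~\cite{Fochtman}, who simulate signal-passing tiles~\cite{Padilla} with a universal passive tile set for each temperature. Their simulator needs the third dimension, and the simulated tiles can only turn glues on, a bounded number of times, so nothing ever breaks. The absence of breaking is pointed out in~\cite{replicators}. The other general simulators we know of are themselves active: freezing Tile Automata~\cite{freezing} and signal-passing tiles~\cite{Cantu} simulate Tile Automata, and Tile Automata simulate amoebots~\cite{amoebot}. The last construction also locks a neighborhood before acting, and detects a missing neighbor by letting something attach in its place.

Gomez et al.~\cite{Gomez} give a universal \emph{active} tile set for seeded Tile Automata without breaking. Their simulation is non-committal: the simulator never loses an option that the simulated assembly still has. They prove that no passive tile set has this property in the seeded model. Our result shows that detachment removes this barrier.

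Demaine et al.~\cite{2HAM} showed that the two-handed model with positive glues has a universal tile set for each temperature, but none for all temperatures. Encoding a glue by its position on a macrotile, and aligning macrotiles by their shape, are familiar from that line of work. Our two lower bounds adapt arguments of~\cite{2HAM} and~\cite{Gomez} to negative glues.

Our theorem is about Tile Automata. We make no claim about models in which binding records a signal instantaneously~\cite{Padilla}, or in which monomers push large structures around~\cite{nubots}.

\paragraph{Paper layout.} Section~\ref{sec:def} defines the two models and simulation. Section~\ref{sec:macro} builds the macrotiles and determines every step they can take. Section~\ref{sec:program} shows how to program them. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:limits} proves the lower bounds.

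\section{Definitions and Model}\label{sec:def}

\subsection{Tile Self-Assembly Models}

\paragraph{Assemblies.} Tiles are unit squares on the grid that may translate but not rotate. An \emph{assembly} is a finite, nonempty, edge-connected set of tiles, taken up to translation. Any two adjacent tiles have a bond strength, and a system has a positive \emph{temperature}.

\paragraph{Combining and Breaking.} Two assemblies may \emph{combine} in any position where they do not overlap and the bonds between them sum to at least the temperature. An assembly may \emph{break} into two assemblies if the bonds between them sum to less than the temperature. It is \emph{stable} if it cannot break. No step is forced, so an unstable assembly may take other steps first. As in~\cite{SS}, we do not require a path along which a part slides in or out. As in~\cite{replicators}, the two parts of a break must be connected, which for us means edge-connected.

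An assembly is \emph{producible} if it can be obtained by such steps from copies of the initial assemblies. A producible assembly is \emph{terminal} if it can take no step, alone or with a producible partner.

\paragraph{Passive Systems.} Each side of a passive tile carries at most one glue type, and each glue type has a rational strength, possibly negative. Equal glues bond with their strength and unequal glues have strength $0$; that is, glues are \emph{diagonal}. A passive system is a finite set of initial assemblies. Our construction uses temperature $100$. Dividing by $100$ gives the normalization of~\cite{SS}.

\paragraph{Tile Automata.} A Tile Automata system~\cite{freezing} is a tuple $\Gamma=(\Sigma,\Lambda,\Pi,\Delta,\tau)$. Tiles carry states from the finite set $\Sigma$, the set $\Lambda$ consists of finitely many stable initial assemblies, and the integer $\tau$ is the temperature. If a tile in state $a$ has a neighbor in state $b$ in direction $d\in\{\text{north},\text{east}\}$, their bond strength is the integer $\Pi(a,b,d)\geq0$. There is a third kind of step: a rule $(a,b,d,a',b')\in\Delta$ lets such a pair change to the states $a',b'$.

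\subsection{Additional Definitions}

\paragraph{Simulation.} We use block simulation in the style of~\cite{2HAM,Gomez}, with an allowance for fuel and garbage. A simulation of $\Gamma$ by a passive system at scale $m$ specifies a finite set of \emph{small} assemblies, and a map sending the contents of an $m\times m$ block to a state or to empty space. The other producible assemblies are called \emph{macro-assemblies}. Each has a grid of blocks under which it maps to an assembly of $\Gamma$, its \emph{image}. Every nonempty block must map to a state or share an edge with a block that does. We require the following.

\begin{enumerate}
\item (Nothing false happens.) The images of the initial macro-assemblies form $\Lambda$. Steps among small assemblies give small assemblies. Every other step is of one of two kinds.
\begin{itemize}
\item A small assembly attaches to or leaves a macro-assembly, which keeps its grid. The image is unchanged (a \emph{silent} step) or changes by one rule (a \emph{transition}).
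\item Macro-assemblies combine or break on a common grid, and their images legally combine or break in the same positions.
\end{itemize}
\item (Everything true can happen.) Certain macro-assemblies are designated \emph{calm}. Each initial macro-assembly can be made calm by silent steps. Any step of $\Gamma$ on the images of calm macro-assemblies can be carried out on them by silent steps and one other step, with calm results.
\item (Both systems stop together.) A terminal macro-assembly has a terminal image, and a calm macro-assembly with a terminal image is terminal.
\end{enumerate}

In particular, the two systems have the same producible assemblies, terminal assemblies and assembly sequences, up to scale and silent steps. The simulation is \emph{non-committal} if every macro-assembly can be made calm by silent steps. Then every representative of an assembly can still perform each of its steps, with any representative of the partner. This is the dynamical requirement of non-committal simulation in~\cite{Gomez} and of strong simulation in~\cite{2HAM}.

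\paragraph{Fuel Efficiency.} A \emph{run} is a finite sequence of steps that starts with finitely many copies of initial macro-assemblies and an unlimited supply of the producible small assemblies. Its \emph{cost} is the number of times a small assembly attaches to or leaves a macro-assembly. Up to a constant factor, this bounds the number of tiles used up. Let $n$ be the number of simulated tiles in the run and $t$ the number of transitions. The simulation is \emph{fuel efficient} if every run has cost $O(n+t)$, where the constant may depend on $\Gamma$.

\section{Rewritable Macrotiles}\label{sec:macro}

In this section we build a macrotile from a rigid core, a circular tape around the core, and plates held by the tape. Theorem~\ref{thm:steps} then lists all steps that such objects can take. We assume $\tau\geq10$, since multiplying $\tau$ and $\Pi$ by $10$ does not affect $\Gamma$.

\subsection{Template Assembly Set}

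A \emph{piece} is an assembly in which every internal edge has a glue of strength $2000$. This glue is never exposed. All faces not mentioned below have no glue.

\paragraph{Core.} The core is a square piece of side $20k-1$, centered in a block of side $m=20k+39$. Along each side we number the columns $11,\dots,20k+9$ clockwise and the rows $1,2,\dots$ outward, so the block ends with row $20$. Each corner counts as one more column congruent to $10$ modulo $20$. We describe all pieces as they appear on the north side. The columns divisible by $20$ are the \emph{cells} of a circular tape. By symmetry, the cells of neighboring macrotiles face one another.

\paragraph{Symbols and Rewrites.} Each cell holds a symbol from a finite alphabet. Some symbols are \emph{tall}, and the rest are \emph{short}. Some short symbols are \emph{tokens}. There is a finite set of \emph{rewrites} $(x,y)\to(x',y')$ that act on pairs of consecutive cells. A rewrite may have a \emph{guard}, which requires that a named plate be present above the pair, or that no plate be there. Each symbol records the side and role of its cell, and rewrites preserve this information. Section~\ref{sec:program} fixes the alphabet, rewrites and initial words. For now we need only the following property.

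\begin{itemize}
\item[(T)] On either side of a rewrite, if one symbol is tall then the other is a token. No word reachable from an initial word, even with guards ignored, has a tall symbol directly between two tokens.
\end{itemize}

\paragraph{Tape Pieces.} Consider the pair of cells in columns $0$ and $20$. Columns $6$ and $14$ are its \emph{buffers}. A rewrite has two phases. The \emph{pull} reads and removes the two cell symbols, and writes the name of the rewrite into both buffers. The \emph{push} reads and removes these names, and writes the new cell symbols. In each phase, what is read is a \emph{source} and what is written is a \emph{target}. We describe the left half, shown in Figure~\ref{fig:gadget}. Apart from the foot, the right half is its reflection in column $10$.

\begin{itemize}
\item A \emph{body} stores a symbol or a name in column $c$. It occupies $(c,1)$ and $(c-2,2),\dots,(c+2,2)$. A tall body also occupies $(c,3)$ and $(c,4)$. Buffer bodies are short.
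\item A \emph{latch} is one tile at $(c-2,1)$ or $(c+2,1)$. A body has a latch glue and a write glue on just one arm, the one facing the ejector when it is written. So each symbol has a left-handed and a right-handed body.
\item An \emph{ejector} occupies $(3,1)$ and $(3,2)$.
\item A \emph{roof} occupies columns $1,\dots,19$ of row $3$. There is one for each rewrite and phase. It also occupies $(0,3)$ if the symbol that it reads or writes in cell $0$ is short, and likewise $(20,3)$. At a corner, the tile $(10,3)$ is replaced by the five tiles that take row $3$ around the bend.
\end{itemize}

Normally a roof also has a \emph{foot} $(9,1),(9,2)$. A pull roof whose guard requires a plate has a \emph{finger} $(10,4)$ instead of the foot. A pull roof whose guard forbids a plate has both the foot and a \emph{peg} $(10,4),(10,5)$, which a plate would overlap. Rewrites at corners have no guard.

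\begin{figure}[htp]
\centering
\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{r|*{13}{c}}
4& & &S& & & & & & & & & & \\
3& & &S&R&R&R&R&R&R&R&R&R&R\\
2&S&S&S&S&S&E&T&T&T&T&T&R& \\
1& & &S& &s&E&t& &T& & &R& \\ \hline
 &$-2$&$-1$&0&1&2&3&4&5&6&7&8&9&10
\end{tabular}
\qquad
\begin{tabular}{r|*{13}{c}}
4& & & & & & & & & & & & & \\
3& & &R&R&R&R&R&R&R&R&R&R&R\\
2&T&T&T&T&T&E&S&S&S&S&S&R& \\
1& & &T& &t&E&s& &S& & &R& \\ \hline
 &$-2$&$-1$&0&1&2&3&4&5&6&7&8&9&10
\end{tabular}
\caption{The left half of a completed pull with a tall source (left) and of a completed push with a short target (right). R is the roof, E the ejector, S the source and T the target. The tiles s and t are their latches. The core lies below row 1.}
\label{fig:gadget}
\end{figure}

\paragraph{Inner Glues.} The following contacts carry glues.

\begin{center}
\begin{tabular}{llr}
contact & location & strength\\ \hline
body--core & below the body & $90$\\
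latch--core & below the latch & $10$\\
latch--body & above the latch & $90$\\
roof--source (\emph{read}) & column $2$ in a pull, $4$ in a push & $45$\\
roof--target (\emph{write}) & column $5$ in a pull, $1$ in a push & $10$\\
ejector--roof & above the ejector & $85$\\
ejector--source & row $2$ & $85$\\
ejector--latch of target (\emph{check}) & row $1$ & $10$\\
ejector--core & below the ejector & $-80$\\
foot--core or finger--plate (\emph{guard}) & below the foot or above the finger & $15$\\
tall body--plate (\emph{hold}) & above the body & $1$
\end{tabular}
\end{center}

The type of an inner glue records the contact, the side of the core, and the position of the edge, with columns taken modulo $20$. In addition, read and write glues record the symbol or name, ejector--roof glues record the phase, and finger glues record the plate. Hold glues are specified below. A cell body has read and ejector glues on both arms.

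\paragraph{The Cycle.} A phase proceeds as follows. The roof attaches to its sources with strength $45+45+15$. Then, independently in each half, the target attaches ($90+10$), followed by its latch ($90+10$) and the ejector ($85+85+10-80$). Now the roof, the ejectors, the sources and their latches form the \emph{waste}. It is bound with strength
\[
2\,(90+10+10+10-80)+15=95,
\]
plus at most $2$ from hold glues, so it can leave. A \emph{cycle} is a pull followed by its push, and the pair is \emph{busy} from the first step of the cycle to the last. We update the \emph{word} on the tape at the moment the pull waste leaves. Thus every body present in a cell shows the symbol of the current word. We also use the term waste for a waste that has lost one or both latches.

\paragraph{Plates.} Plates are rectangular pieces in rows $5$ to $20$. A \emph{deep} plate continues to row $36$, and so fills the plate rows of the neighboring block too. We call the north and east sides \emph{fronts}, and the south and west sides \emph{backs}. Each side carries a contiguous sequence of identical \emph{modules}, each with $14$ \emph{slots} of width $8200$, that is, $410$ cells. Facing sides have their modules in the same positions, at an offset from the cells that is fixed once and for all. A name that spans two slots in the next table is a single plate.

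\begin{center}
\small
\begin{tabular}{l|c|c|c|c|c|c|}
slot&1&2&3&4&5&6\\ \hline
front&blocker&stop&pad&request&--&--\\
back&stop&blocker&pad&--&verdict&refusal\\
outer glue& & &$100/\tau$& & &
\end{tabular}

\medskip
\begin{tabular}{l|c|c|c|c|c|c|c|c|}
slot&7&8&9&10&11&12&13&14\\ \hline
front&post&\multicolumn{2}{c|}{sensor}&post&\multicolumn{2}{c|}{anvil}&\multicolumn{2}{c|}{flag}\\
back&\multicolumn{2}{c|}{anvil}&\multicolumn{2}{c|}{flag}&post&\multicolumn{2}{c|}{sensor}&post\\
outer glue&$100$&$-100$&$-10$&$10$&$100$&$-100$&$-10$&$10$
\end{tabular}
\end{center}

Each \emph{outer glue} joins the two facing plates along one unit edge in the middle of the slot. A front also has two \emph{teeth}, plates one module wide that lie immediately beyond the two ends of its modules. All plates stay at least one slot away from the corners.

Requests, verdicts and refusals are \emph{signals}. Signals, blockers and teeth are deep. Stops, posts, anvils and teeth are \emph{fixed}, and all other plates are \emph{movable}. A verdict slot accepts either of two plates, \yes{} and \no{}, which differ only in their finger glues.

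Under each plate position, $400$ consecutive cells are its \emph{holders}. Only holders ever carry tall symbols. A hold glue records the slot number and the holder's index in $1,\dots,400$, so one matching hold glue puts a plate exactly in a position of its kind. The \emph{hold} of a plate, whether or not the plate is present, is the number of tall bodies on its holders. Each slot also has one \emph{station} cell. The station and its two neighbors lie inside the slot and are not holders. Guards are used only on the pair formed by a station and the next cell clockwise. A movable plate has a finger glue above this pair, and a signal has a second one on its far face, for the neighbor's station.

\paragraph{Fuel.} The fuel consists of all bodies, latches, ejectors, roofs and movable plates. There are finitely many of these and finitely many glue types, regardless of $k$ and the number of modules. Only the strength of the pad glue depends on $\tau$.

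\paragraph{Interfaces.} Two facing sides of neighboring macrotiles form an \emph{interface}. It is \emph{welded} if any of its sensors is missing. While a sensor is present, its negative bonds cancel the bonds of the two posts beside it, whether or not the flag is there. Hence the total strength across an interface is
\begin{equation}\label{eq:interface}
\text{at least }100\text{ if it is welded,}\qquad
\frac{100}{\tau}\cdot\#\{\text{pairs of facing pads}\}\text{ if it is not.}
\end{equation}
A blocker would overlap the facing stop, so a side cannot have both a blocker and a neighbor. Macrotiles touch only across interfaces.

\subsection{Correctness}

An assembly of macrotiles on a common grid is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] Each tape arises from an initial word, with all bodies latched, by cycle steps during which busy pairs stay disjoint. Every finger touches its plate.
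\item[(R2)] Fixed plates are present and have hold at least $398$. Sensors have hold at least $193$. All other plates have hold at least $58$.
\item[(R3)] A side without a neighbor has all its sensors. Signals are present only on welded interfaces. On an unwelded interface, each pad or flag that is present has hold at least $398$.
\end{enumerate}

\begin{theorem}\label{thm:steps}
The steps possible among fuel pieces, wastes and regular assemblies are exactly the following.
\begin{enumerate}
\item[(a)] A cycle takes a next step, or a cycle starts on two cells that belong to no busy pair, for a matching rewrite whose guard holds.
\item[(b)] A movable plate attaches in a free position of its kind with total strength at least $100$, or leaves it with total strength below $100$.
\item[(c)] Two regular assemblies combine on a common grid, or one breaks along interfaces, according to the strengths in~\eqref{eq:interface}.
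\item[(d)] A latch falls off a waste.
\end{enumerate}
\end{theorem}

The listed steps are possible by construction. The rest of this section shows that there are no others.

\subsubsection{Correct Attachment}

In a waste or a regular assembly, the following faces are always in use: the read faces of roofs, both faces of each ejector--roof contact that has an ejector, the source faces of ejectors, and the tops of latches. In a regular assembly, so are the check faces of ejectors and the tips of fingers. A matching inner glue places an object in the rows and columns it would have in a cycle. Tapes are more than $30$ tiles apart, so no tape piece or waste reaches two of them.

\paragraph{Fuel and a regular assembly.} A body can use only its core, write and hold glues, of strengths $90$, $10$ and $1$. It needs the first two, so it is a proper target. A latch can use only its core and body glues, and needs both. An ejector needs both glues of strength $85$. It then lies under a roof of its own phase and is repelled by the core, so it also needs the target's latch. A movable plate that matches no hold glue has strength at most $10$.

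A roof without both read bonds has strength at most $45+15+10+10=80$. With both, it covers a pair that had no roof, so its target positions are empty and it needs its guard bond.

It remains to see that a pull roof cannot use a cell of a neighboring busy pair. Since that cell contains a body, the busy pair has a roof. If the body is short, the two roofs overlap above it. If it is tall, the first part of (T), applied to both rewrites, shows that the current word has a token on each side of it. The second part of (T) forbids this.

\paragraph{A waste and a regular assembly.} If a half of the waste matches any glue, then its ejector is repelled by the core. The core and hold glues of that half give at most $90+10-80+1=21$. The half may gain $20$ more from a latched body in its target position. It may gain $10$ from the write glue of its source, if that meets the roof of a neighboring pair. In the second case its own pair is not busy, so its target position, a buffer, is empty. The total is therefore at most $2\cdot41+15=97$.

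\paragraph{Two small assemblies.} From the tables, two fuel pieces bind with strength at most $90$. A waste binds a body with strength at most $10$, a latch with at most $90$, an ejector with at most $85+10$, and a plate with at most $17$. A roof cannot bind both sources of a waste without overlapping its roof, so it gets at most $45+10$. Two wastes can use only write and check faces. Each waste has at most eight of these, for at most $80$.

\paragraph{Two regular assemblies.} Fingers are in use. If any other inner glue matched, two cores would have the same side on the same line beneath that glue, and they would overlap. So an outer glue matches, and a front lies against a back with their module intervals meeting. Suppose these intervals are not equal. Then the back's interval ends opposite a tooth or runs past the whole tooth. Either way the tooth overlaps a fixed plate, because slots $1$ and $14$ of every back module are fixed. So the intervals are equal and the two grids agree.

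\subsubsection{Correct Detachment}

In a waste, each source forms a triangle of bonds $45,85,85$ with its ejector and the roof. Any cut through a triangle costs at least $130$. So a waste can lose only a latch, provided pieces do not split, which we verify at the end.

Now take a regular assembly. Divide its tape pieces into \emph{clusters}. A cluster is either a roof together with its sources, targets, latches and ejectors, or a body under no roof together with its latch. Distinct clusters share no bond.

\begin{lemma}\label{lem:cluster}
Let $S$ be a nonempty set of pieces of a cluster. Ignoring hold bonds, the bonds that leave $S$ sum to at least $100$, unless $S$ is the waste of a completed phase, for which they sum to $95$.
\end{lemma}

\begin{proof}
If $S$ contains a latched body or its latch, then their three bonds with each other and the core contribute at least $100$. This settles clusters without a roof.

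Suppose the roof is not in $S$, and take any half that meets $S$. If no ejector of this half is in $S$, then all its cut bonds are positive. It contributes at least $100$, either by the first remark or, for an unlatched target, as $90+10$. If its ejector is in $S$, the ejector's roof and core bonds contribute $85-80=5$. In addition, either a body or latch of the half is in $S$, giving at least $100$, or the other two bonds of the ejector are cut, giving $95$.

Suppose the roof is in $S$. The guard bond contributes $15$. A half with no ejector in $S$ contributes at least $45$, since its read bond is cut or its source is in $S$. Now take a half whose ejector is in $S$. The bonds at the source and its latch contribute $100$ if both are in $S$, and at least $130$ otherwise. The bonds at the target and its latch contribute $20$ if neither is in $S$, and at least $100$ otherwise. After adding $-80$, the half contributes $40$ if $S$ agrees with the waste there, and at least $70$ otherwise. So the total is $95$ for the waste, and at least $15+40+45=100$ for any other set.
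\end{proof}

Divide the plates into \emph{units}. On an interface, or on a side with no neighbor, the plates in slot $3$ of a module form a unit, as do those in slots $7$--$10$ and those in slots $11$--$14$. Every other plate is a unit by itself. All outer bonds lie within units.

Consider any division of the pieces into two sets, connected or not. Call a piece \emph{displaced} if it is separated from the core of its own macrotile. Let $D$ be the number of clusters that contain a displaced piece, and $P$ the number of displaced plates. For a unit $u$, let $\varphi(u)$ be the sum of the holds of its displaced plates plus the strengths of its cut outer bonds. We claim that the strength $w$ of the cut satisfies
\begin{equation}\label{eq:cut}
w\;\geq\;78D+\sum_u\varphi(u)\;\geq\;78D+58P .
\end{equation}

For the first inequality, each of the $D$ clusters contributes at least $95$ by Lemma~\ref{lem:cluster}. We subtract $15$ in case its finger is on the same side as its plate. We subtract $2$ more because its displaced tall bodies may have hold bonds that $\varphi$ counts but that are not cut.

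For the second inequality, only units with a sensor present have negative bonds, and these total at least $-110$. If the sensor or a fixed plate of the unit is displaced, its hold exceeds $58$ by at least $135$, which pays for them. Otherwise the sensor and both posts are on one side, and each cut negative bond is cancelled by a cut post bond.

Now suppose the division is a break, so $w<100$ and both sides are connected. By~\eqref{eq:cut}, $D+P\leq1$. The two cores of a welded interface are on the same side. Otherwise a unit that lacks its sensor would have $\varphi\geq100$, from its post--anvil bond or from a displaced fixed plate.

If $D+P=0$, the break is of type (c). If $D+P=1$ and all cores are on one side, the other side is a single plate or a subset of one cluster. A single plate is movable by (R2), and this is type (b). A subset of a cluster is a waste by Lemma~\ref{lem:cluster}, and this is type (a).

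Suppose that $D+P=1$ and both sides contain cores. By connectivity, a displaced piece touches a neighboring macrotile whose core is on its side. That interface is unwelded, so it has no signal. A tape piece can touch a neighbor only through a finger on a signal, so the displaced piece is a plate. If it is a sensor, its negative bonds are not cut and $\varphi\geq193$. If it is any other plate, then $\varphi\geq398-110$ by (R2) and (R3). Both cases contradict $w<100$.

Finally, no break splits a piece. The external glues of a piece other than a core have absolute strengths summing to less than $1000$. Moving such a split piece entirely to one side therefore lowers $w$ by at least $1000$.

Suppose a core has $e\geq1$ cut edges. If $e$ is at least its side length, it has at most $4e$ external faces in all. If not, it has an uncut row and an uncut column, so all its uncut rows and columns lie on one side, and at most $2e$ external faces lie on the other. In both cases we can move the core to one side and lower $w$ by at least $(2000-4\cdot90)e$.

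Once all split pieces are repaired, $w\geq0$ by~\eqref{eq:cut}. So originally $w\geq1000$. The same repair applies to wastes and fuel pieces, whose bonds are all positive. This proves Theorem~\ref{thm:steps}.\qed

\section{Programming a Macrotile}\label{sec:program}

We now choose the alphabet and rewrites so that a tape can run a program. The main point is that it must be able to wait for an event on any of its four sides without using fuel.

Each plate has a \emph{level}, which is always $400$ for fixed plates. A \emph{program} is a finite flowchart with variables of finite range and two special instructions. The instruction $\mathrm{set}(p,\ell)$ gives the movable plate $p$ a level $\ell\in\{60,195,205,400\}$. The instruction $\mathrm{wait}(C)$ takes a set $C$ of conditions, each saying that some plate is present or that some slot is empty, and returns one of them. Conditions may refer to the macrotile's own plates or to the signals of its neighbors.

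\begin{lemma}\label{lem:program}
There are a fixed alphabet and a fixed set of rewrites with the following property. Any program can be encoded as an initial word satisfying (T), on any tape whose length exceeds a fixed polynomial in the size of the program, so that cycle steps execute it as follows.
\begin{enumerate}
\item A plate of level $\ell$ has hold between $\ell-2$ and $\ell$. The exception is one period during each set instruction, in which the hold moves monotonically from the old level to the new one.
\item The condition returned by $\mathrm{wait}(C)$ was true at some moment during that instruction. Fingers exist only during a wait, and only for conditions in $C$.
\item If the tape has no cycle step available, then the program is in a wait and none of its conditions is true. We then call the tape \emph{asleep}.
\item The number of rewrites in each instruction is bounded in terms of the program and the tape length, however long the instruction waits.
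\end{enumerate}
\end{lemma}

\begin{proof}
A symbol has a constant number of tracks, for the role of the cell, one bit, work space, station data, and possibly a token. A holder is tall exactly when its bit is $1$ and it has no token. At level $\ell$, the first $\ell$ holders have bit $1$ and the rest have bit $0$. One token, the \emph{head}, is the head of a fixed universal Turing machine that interprets the program on the work track. Turing machine moves are rewrites of two consecutive cells.

For a set instruction, the head goes to the cell just after the plate's last $1$. It then sweeps forward writing $1$s, or backward erasing them. This changes the hold monotonically.

For a wait instruction, the head first marks the conditions at their stations. Let $s_1,\dots,s_q$ be all the stations in clockwise order, starting from a home cell $s_0$ near a corner, and put $s_{q+1}=s_0$. \emph{Segment} $j$ consists of the cells strictly between $s_j$ and $s_{j+1}$. Each $s_j$ has an alarm bit, initially $0$. Each station has a mode, which is \emph{off}, \emph{armed}, \emph{away} or \emph{done}, initially off.
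\begin{itemize}
\item The head makes one counterclockwise tour from $s_0$ and arms each station as it leaves it. It then stays at $s_0$ until the alarm there is set.
\item An armed station with no alarm has a guarded rewrite for each marked condition. This rewrite records the condition and sets the station's alarm.
\item An armed station $s_j$ whose alarm is set becomes away and emits a \emph{courier} token. The courier crosses segment $j$, sets the alarm of $s_{j+1}$, and returns. The station absorbs it and becomes done.
\item Once the alarm at $s_0$ is set, the head clears it and makes one clockwise tour. At each station it waits until the mode is not away, turns the station off, and clears its alarm. It then selects a recorded condition and erases all marks.
\end{itemize}

The head has left segment $j$ when $s_j$ is armed, and does not enter it again until $s_j$ is off. So each segment contains at most one token, whatever the guards do. A holder and its two neighbors lie in one segment, which gives (T). Consecutive rewrites of a token share a cell, so they do not overlap in time. Hence a passing token deprives a plate of at most two tall bodies, which gives item~1.

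Every alarm goes back to a recorded condition, and an alarm is passed on from station to station until $s_0$ is alarmed. No alarm is set after the head has cleared it, since the only courier that could set it has already done so or has been turned off. The final tour rewrites every station cell, so all guarded cycles have ended by then. This gives items 2 and~3. Each station records at most one condition and emits at most one courier, which gives item~4.
\end{proof}

To \emph{raise} a plate is to set it to $400$ and wait until it is present. To \emph{drop} it is to set it to $60$ and wait until it is absent. The outer bonds of a movable plate sum to between $-110$ and $10$. So a raised plate stays present, and a dropped plate stays absent, until its level is next changed.

\section{Fuel Efficient Simulation of Tile Automata}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\tau$ there are a finite passive tile set $U$ with diagonal glues, a finite set $F$ of assemblies over $U$, and one further assembly \no{}, with the following property. From any Tile Automata system $\Gamma=(\Sigma,\Lambda,\Pi,\Delta,\tau)$ one can compute a set $I$ of stable assemblies over $U$, one for each member of $\Lambda$, such that at a scale polynomial in $|\Sigma|$ and $\tau$:
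\begin{enumerate}
\item[(i)] $F\cup I$ is a fuel efficient simulation of $\Gamma$.
\item[(ii)] $F\cup\{\no\}\cup I$ is a non-committal simulation of $\Gamma$. A run in which \no{} attaches $v$ times has cost $O(n+t+v)$.
\end{enumerate}
The small assemblies can be taken from a set that does not depend on $\Gamma$, and no two of them combine.
\end{theorem}

Transitions will be exactly the attachments of \yes{}, and \no{} competes for the same positions with the same strength. At equal concentrations it is natural to decide each such competition by a fair coin. Then, under any schedule of the other steps, the expected number of \no{} attachments before the next transition is at most one. In this sense (ii) uses constant expected fuel per transition.

We let $F$ be the fuel of Section~\ref{sec:macro} without \no{}. The small assemblies are the fuel pieces and the wastes. Since tiles do not rotate, west and south verdict slots need differently shaped plates. Throughout, \yes{} and \no{} each stand for a plate supplied in both orientations, and we count such a pair as one fuel assembly.

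\subsection{Template Program}

\paragraph{Displaying a State.} Write the rules as $(a_j,b_j,d_j,a'_j,b'_j)$ for $j=1,\dots,|\Delta|$. On each side, module $j$ serves rule $j$, and module $0$ is used to freeze the side. We also assign the pad of a different module to each pair $(b,i)$ with $b\in\Sigma$ and $1\leq i\leq\tau$. Unused modules are added until the tape is long enough for the program. A macrotile \emph{displays} the state $a$ if exactly the following pads and flags are present:
\begin{itemize}
\item on the front facing direction $d$, the pads $(b,i)$ with $i\leq\Pi(a,b,d)$;
\item on each back, all pads $(a,i)$, and the flags $j$ with $b_j=a$.
\end{itemize}
By~\eqref{eq:interface}, an unwelded interface between displays of $a$ and $b$ has strength
\begin{equation}\label{eq:affinity}
\frac{100}{\tau}\,\min\{\tau,\Pi(a,b,d)\}.
\end{equation}
A sum of such terms reaches $100$ exactly when the corresponding affinities sum to at least $\tau$.

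\paragraph{Sensing.} A sensor at level $400$ cannot leave. At level $205$ it can leave exactly when it faces a flag, since $203-100\geq100>205-110$. At level $195$ it can leave exactly when its side has a neighbor. Whenever it leaves, the interface becomes welded.

\paragraph{The Program.} Each macrotile stores a state $\sigma$ and repeats the following \emph{round}. A \emph{reply} is a verdict or a refusal.
\begin{enumerate}
\item For each rule $j$ with $a_j=\sigma$, set sensor $j$ on the front $d_j$ to $205$.
\item Wait until one of these sensors is absent, or a neighbor's request is present at a back.
\item \emph{Freeze} each side in turn: set sensor $0$ to $195$ and blocker $0$ to $400$, and wait until that sensor is absent or that blocker is present. Then raise the sensors of line~1.
\item (\emph{Initiator}.) If line 2 returned sensor $j$, and side $d_j$ was frozen by its sensor, do the following on that side. Raise request $j$ and wait for a reply in module $j$. If it is \yes{}, assign $\sigma:=a'_j$. Drop the request and wait until the reply is absent.
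\item (\emph{Responder}.) If line 2 returned request $j$, do the following on that side. Raise verdict $j$ if $\sigma=b_j$, and refusal $j$ otherwise. If \yes{} attached, assign $\sigma:=b'_j$. Wait until the request is absent, and drop the reply.
\item If $\sigma$ was assigned in this round, raise and drop pads and flags so as to display $\sigma$.
\item On each side, raise sensor $0$ and drop blocker $0$.
\end{enumerate}
A side is \emph{frozen} from the return of its wait in line 3 until line 7 begins. A sensor with $j\geq1$ is a \emph{rule sensor}.

\paragraph{Initial Assemblies and Images.} To obtain $I$, replace each tile of each assembly in $\Lambda$ by a macrotile at line 1 that stores and displays its state. The sensors, fixed plates and displayed plates are present at level $400$. All other plates are absent at level $60$. These assemblies are regular, and they are stable by Theorem~\ref{thm:steps} and~\eqref{eq:affinity}. Since $|\Delta|\leq2|\Sigma|^4$, the scale is polynomial.

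A block without a core maps to empty space. A block with a core that meets a \yes{} plate in module $j$ maps to $a'_j$ if the plate is at a front, and to $b'_j$ if it is at a back. Any other block maps to its stored value $\sigma$. This value can be read even when a pair is busy, because the roof or the buffers name the rewrite. Note that \yes{} is deep, so it enters two blocks in a single step.

\subsection{Correctness}

\subsubsection{No False Steps}

\begin{lemma}\label{lem:sound}
In both systems, every macro-assembly is regular and condition 1 of simulation holds.
\end{lemma}

\begin{proof}
We use induction on the length of a run. By Theorem~\ref{thm:steps}, all steps up to and including the next one are of types (a)--(d), so the tapes behave as in Lemma~\ref{lem:program}.

\emph{Freezing.} The levels in the program give (R2). So a sensor can leave only when it has a neighbor, and that neighbor cannot leave until the sensor returns. Thus sides without neighbors have all their sensors. If a side is frozen by its sensor, the sensor cannot return at level $195$, and the side stays welded. If it is frozen by its blocker, the blocker cannot leave at level $400$, and no neighbor can arrive. So no combination or break creates or cuts an interface at a frozen side. Pads and flags change level only in line 6, when all four sides are frozen. This gives (R3) for them.

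\emph{Handshakes.} Lines 4 and 5 are a standard four-phase handshake. Signals have no outer glue and their holds cross $100$ monotonically. So a signal attaches once when it is raised, and leaves once when it is dropped. Suppose $L$ raises a request towards $R$. The waits force this order of events:
\begin{quote}
the request attaches; $R$ sees it in line 2 and freezes; the reply attaches; $L$ sees it; the request leaves; $R$ sees this; the reply leaves; $L$ sees this.
\end{quote}
Of course $R$ may perform other rounds before line 2 returns this request. The interface is welded by $L$ throughout, which completes (R3).

A macrotile tests for the presence of its own plates only at level $400$. It tests for the presence of a neighbor's signal only in a wait that ends before that signal is dropped. So no plate leaves a finger, which gives (R1).

\emph{Images.} When \yes{} attaches in module $j$, the initiator stores $a_j$, the responder stores $b_j$, and neither is in another handshake. So the image changes by rule $j$. Both assignments to $\sigma$ are made while this plate is present. Hence neither the assignments nor the departure of the plate change the image, and all other steps of types (a) and (b) are silent.

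All sides of the two macrotiles are frozen from before this transition until their displays have been updated. So an unfrozen side always displays the state to which its block maps. A step of type (c) creates or cuts only unwelded interfaces between unfrozen sides. By~\eqref{eq:affinity}, it maps to a legal combination or break.
\end{proof}

\subsubsection{Fuel}

\begin{lemma}\label{lem:fuel}
A run in which \no{} attaches $v$ times has cost $O(n+t+v)$.
\end{lemma}

\begin{proof}
\emph{Rounds.} At most $n$ rounds are unfinished. Each responder round answers a different initiator round. Of the finished rounds in which line 2 returned a sensor, at most $t+v$ received a verdict. The others found side $d_j$ blocked or received a refusal. Call them \emph{futile}.

Take a futile round of $L$, with sensor $j$. This sensor left during the round, at a time when it faced the flag of a neighbor $R$. Afterwards $R$ either departs or answers the request of $L$. Suppose the flag stayed until the first of these events. Then the sensor could not return before $L$ had frozen that side, so $R$ would not depart. Also $R$ would answer while displaying, and hence storing, $b_j$. The round would then not be futile.

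So the flag leaves earlier, during some execution of line 6 by $R$. During that execution $R$ can neither depart nor answer. Hence, when it ends, $L$ is still next to $R$ and still in the same round. Charge the round to this execution and to the back of $R$ that faces $L$. No such pair is charged twice. There are at most $2t$ executions of line 6 that change a display, so there are at most $4t$ futile rounds. Thus there are $O(n+t+v)$ rounds, and by Lemma~\ref{lem:program} there are $O(n+t+v)$ rewrites. Each cycle has $16$ steps.

\emph{Plates.} We use a potential, as in~\cite{DKM}. For a unit, add its outer bonds to the sum of $(\text{hold}-100)$ over its movable plates that are present. While its holds and its neighbor are unchanged, an attachment does not decrease this quantity and a detachment strictly increases it. So no set of plates recurs. A unit has at most four possible sets, so it takes at most three plate steps in such a period. Each rewrite changes holds $O(1)$ times.

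It remains to count the steps in periods that begin when a neighbor arrives or departs. The side is then unfrozen. Before some hold of the unit changes, the only possible plate steps are a sensor leaving and a blocker attaching. Until a hold changes, either step is irreversible and prevents any further change of neighbor. So it can be charged to the next change of hold, or else it is the last plate step of its unit. There are $O(n)$ units.
\end{proof}

\subsubsection{No Dead Ends}

Call a macro-assembly \emph{calm} if all its tapes are asleep in line 2. It then has all its sensors, has no blockers or signals, and displays its image. Call a step of type (a) or (b) \emph{routine} unless it is the departure of a rule sensor.

\begin{lemma}\label{lem:calm}
Every sequence of routine steps on a macro-assembly is finite. A macro-assembly with no routine step is calm.
\end{lemma}

\begin{proof}
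If no more rule sensors leave, each macrotile acts as initiator at most once more. So only finitely many verdicts attach, and the sequence is finite by Lemma~\ref{lem:fuel}.

Suppose no routine step is available. Then every tape is asleep. None is raising or dropping a plate, since that plate could move. None is freezing a side, since sensor $0$ could leave if there is a neighbor, and the blocker could attach if there is none. A responder is not waiting for a request to leave, since its initiator would see the reply or be dropping the request. In the same way, an initiator is not waiting for a reply to leave.

So each macrotile is in line 2, or is an initiator waiting for a reply. If there is such an initiator, choose one whose block $(x,y)$ maximizes $x+y$. Its request is present at a neighbor to the north or east. That neighbor is not a waiting initiator, and it cannot be asleep in line 2 with a request present. This is a contradiction.
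\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sound} gives condition 1, and Lemma~\ref{lem:fuel} gives both cost bounds. Theorem~\ref{thm:steps} shows that small assemblies do not combine.

For condition 2, routine steps make an initial macro-assembly calm, and they are silent because no initiator arises. Calm macro-assemblies combine and break exactly as their images do, by~\eqref{eq:affinity}, and the results are calm. Suppose rule $j$ applies to a pair of tiles in the image of a calm macro-assembly. The corresponding sensor has level $205$ and faces a flag. Let it leave, and then take routine steps for as long as possible, choosing \yes{} as the verdict. There is exactly one handshake, it performs this transition, and the result is calm by Lemma~\ref{lem:calm}.

For condition 3, a terminal macro-assembly is calm by Lemma~\ref{lem:calm}. By condition 2, every producible assembly of $\Gamma$ has a calm representative, so any step of the image could be carried out. Hence the image is terminal. Conversely, the only step of type (a) or (b) open to a calm macro-assembly is the departure of a sensor whose rule applies. If the image is terminal there is no such step, and by Lemma~\ref{lem:sound} there is no step of type (c).

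Finally, suppose \no{} is available. Starting from any macro-assembly, take routine steps for as long as possible, always choosing \no{} when a verdict attaches. These steps are silent and end in a calm macro-assembly. So the simulation in (ii) is non-committal.
\end{proof}

\section{Limits of Passive Simulation}\label{sec:limits}

Theorem~\ref{thm:main} has one glue strength that depends on $\tau$, and it offers worst-case fuel efficiency and non-committal simulation separately. We show that neither feature can be removed.

\subsection{Temperature}

Multiplying all our strengths by $\tau$ gives integer strengths at temperature $O(\tau)$. This is optimal up to a constant factor. The proof uses the ladders of~\cite{2HAM}.

\begin{theorem}
For every $\tau\geq2$ there is a Tile Automata system of temperature $\tau$ that no passive system with integer strengths and integer temperature $\theta<\tau$ simulates. Hence no finite passive tile set with rational strengths, at a fixed temperature, simulates all Tile Automata systems.
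\end{theorem}

\begin{proof}
The system has no rules. With bonds of strength $\tau$, it grows vertical left backbones, with rungs of length $3$ pointing east from any rows. It likewise grows right backbones with rungs pointing west. The tips of a left and a right rung have affinity $1$. For $S\subseteq\{5,10,\dots,5h\}$ with $|S|=\tau$, let $L_S$ and $R_S$ have their backbones in columns $0$ and $7$ and their rungs in the rows of $S$. In this position, $L_S$ and $R_T$ can combine exactly when $S=T$.

Suppose there is a simulation. For each $S$, condition 2 gives representatives $L'_S$ and $R'_S$ that combine in this position. A macro-assembly extends at most one block beyond its image. So $L'_S$ and $R'_T$ can touch or overlap only in the windows $\{2,\dots,5\}\times\{i-1,i,i+1\}$ of blocks with $i\in S\cap T$.

For each $S$, discard a window in which $L'_S$ and $R'_S$ bind least strongly. The other windows still give at least $\theta$. This is clear if the discarded window gives at most $0$, and otherwise they give at least $\tau-1$. Record the rows of these $\tau-1$ windows, and the tiles of each assembly in them.

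There are $O(h^{\tau-1})$ possible records and $\binom h\tau$ sets. So for large $h$, two sets $S\neq T$ have the same record. Then $L'_S$ and $R'_T$ do not overlap and bind with strength at least $\theta$. This contradicts condition~1. The last claim follows by clearing denominators.
\end{proof}

\subsection{Fuel and Commitment}

The next proof extends the commuting argument of~\cite{Gomez} to systems with detachment.

\begin{theorem}
Fix $\tau$ and a finite set $G$ of passive assemblies. Some Tile Automata system of temperature $\tau$ has no simulation with small assemblies in $G$ that is both non-committal and fuel efficient.
\end{theorem}

\begin{proof}
The only initial assembly is a horizontal domino with states $(s,e)$. The rules turn it into $(a_i,e)$ for $i=1,\dots,h$. These $h+1$ pairs have affinity $\tau$ and all other affinities are $0$, so each $(a_i,e)$ is terminal.

Suppose there is a simulation with both properties. By fuel efficiency, some representative $A$ of $(s,e)$ has no silent step. Since the simulation is non-committal, $A$ is calm. So for each $i$, a single step attaches or removes a member $X_i$ of $G$ and produces the image $(a_i,e)$. These $h$ steps are distinct. Let $g$ be the largest diameter in $G$. Only boundedly many placements of members of $G$ lie near a given one. So for large $h$, some $X_i$ and $X_j$ are at distance greater than $g+2$.

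Neither of these two steps affects the space or the bonds used by the other. So they can be performed in either order, unless both are removals and $A-X_i-X_j$ is disconnected. In that case, since $A-X_i$ and $A-X_j$ are connected, each component touches both $X_i$ and $X_j$ and has diameter greater than $g$. The bonds of $X_j$ sum to less than the temperature, so the same is true of its bonds to some one component. Then $A-X_i$ breaks into that component and the rest, and neither part is small. This contradicts condition 1, because $(a_i,e)$ is stable.

So both orders are possible, and they give the same assembly. In each order the second step is silent, because the image is already terminal. This assembly therefore has both $(a_i,e)$ and $(a_j,e)$ as its image, a contradiction.
\end{proof}

\end{document}
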